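\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin={3cm,3cm},vmargin={2.4cm,2.6cm}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newenvironment{pf}[1][Proof]
  {\par\medskip\noindent\textit{#1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of the Gaussian estimate for the heat kernel
on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a complete manifold with a Sobolev inequality of dimension $n$,
large balls of volume comparable to $R^n$, and negative part of the Ricci
curvature in $L^{\frac n2-\varepsilon}\cap L^\infty$. A theorem of Devyver
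says that, in the absence of $L^2$ harmonic 1-forms, the heat kernel on
1-forms has a Gaussian upper bound, so that the Riesz transform is bounded
on $L^p$ for $1<p<\infty$. We give a short proof of this theorem, for every
$n>2$, and of its version for Schr\"odinger operators on vector bundles.
Resolvent estimates are replaced by one observation: if the low-energy
spectral projections are too large from $L^2$ to $L^\infty$, then their
almost extremal sections converge to a non-zero harmonic section which
decays at infinity.
\end{abstract}

\section{Introduction and statement of the results}

\subsection{Riesz transform and heat kernel on 1-forms}

One way to bound the Riesz transform $d\Delta^{-1/2}$ on $L^p$ for $p>2$ is
to estimate the heat kernel of the Hodge Laplacian $\vec\Delta=dd^*+d^*d$ on
1-forms. We recall the setting. Throughout, $M$ is a complete, connected,
non-compact Riemannian manifold, $\Delta=d^*d$ has heat kernel $p_t(x,y)$,
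and $V(x,R)$ is the volume of the ball $B(x,R)$. The norm of an operator from
$L^r$ to $L^p$ is written $\|\cdot\|_{r,p}$.

\begin{defin}
Let $E\to M$ be a Riemannian vector bundle with a compatible connection
$\nabla$. A \textbf{generalised Schr\"odinger operator} is an operator
$L=\nabla^*\nabla+\cR$, where $\cR=\cR_+-\cR_-$ is a locally bounded field of
symmetric endomorphisms, split into its positive and negative parts. It is
\textbf{strongly positive} if, for some $\eta>0$,
\[
\langle\cR_-u,u\rangle\le(1-\eta)\langle(\nabla^*\nabla+\cR_+)u,u\rangle,
\quad\forall u\in C_0^\infty(E).
\]
\end{defin}

\begin{defin}
The kernel $K_t(x,y)$ of $e^{-tL}$ satisfies the \textbf{Gaussian estimate}
with exponent $c>0$ on a set of times if there is a constant $C$ such that,
for these times,
\begin{equation}\tag{$G_c$}\label{G}
\|K_t(x,y)\|\le\frac{C}{V(x,\sqrt t)}\exp\Big(-c\,\frac{d^2(x,y)}{t}\Big),
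\quad\forall x,y\in M.
\end{equation}
\end{defin}

By Bochner's formula, $\vec\Delta=\nabla^*\nabla+Ric$ is a generalised
Schr\"odinger operator. Its link with the Riesz transform is the following.

\begin{thm}[Coulhon--Duong \cite{CD1,CD2}; see also \cite{Sik}]\label{CD}
Suppose that $V(x,2R)\le CV(x,R)$ for all $x$ and $R>0$, and that the heat
kernels of $\Delta$ and $\vec\Delta$ satisfy \eqref{G} for some $c>0$ and all
$t>0$. Then $d\Delta^{-1/2}$ is bounded on $L^p$ for $1<p<\infty$.
\end{thm}

When the Ricci curvature has a large negative part, comparison with a scalar
Schr\"odinger operator does not give \eqref{G} for $\vec\Delta$; the bounds
obtained in this way by Coulhon and Zhang \cite{CZ} lose a power of $t$.
Devyver \cite{D} proved \eqref{G} for manifolds which satisfy, for some $n>2$,
\begin{gather}
\|f\|_{\frac{2n}{n-2}}\le C\|df\|_2,\quad\forall f\in C_0^\infty(M),
\tag{$\mathcal S_n$}\label{S}\\
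C^{-1}R^n\le V(x,R)\le CR^n,\quad\forall x\in M,\ \forall R\ge1.
\tag{$\mathcal V_n$}\label{V}
\end{gather}
We know of two proofs of his theorem.
\begin{enumerate}
\item The proof in \cite{D} first deduces strong positivity from the
triviality of the kernel, using a compact Birman--Schwinger operator. It
then sums a Neumann series for $(L+\lambda)^{-1}$ on every $L^p$, uniformly in
$\lambda$, by means of $L^p$ analyticity and Gagliardo--Nirenberg
inequalities. Finally it composes resolvents to go from $L^2$ to $L^\infty$.
\item Coulhon, Devyver and Sikora \cite{CDS} treat a much larger class of
doubling manifolds. They also use a perturbation of the resolvent, uniform in
$\lambda$, and combine it with weighted estimates.
\end{enumerate}
For the Riesz transform alone, He \cite{He} has recently shown by another
method that the absence of $L^2$ harmonic 1-forms can be weakened to $M$
having one end.

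\subsection{Results}

We prove the two Gaussian estimates of \cite{D}, namely Theorems 1.2.1 and
1.2.2 there (we use the numbering of the arXiv version).

\begin{thm}\label{main}
Let $M$ satisfy \eqref{S} and \eqref{V}. Let $L$ be a non-negative
generalised Schr\"odinger operator with
$\cR_-\in L^{\frac n2-\varepsilon}\cap L^\infty$ for some $\varepsilon>0$.
Suppose that either
\begin{enumerate}
\item[(a)] $n>4$ and $\mathrm{Ker}_{L^2}(L)=\{0\}$, or
\item[(b)] $L$ is strongly positive.
\end{enumerate}
Then, for each $0<c<\frac14$, the kernel $K_t$ satisfies \eqref{G} for
$t\ge1$. It satisfies \eqref{G} for all $t>0$ whenever the scalar kernel $p_t$
does so for $t\le1$, and in particular whenever the Ricci curvature is
bounded below.
\end{thm}

\begin{thm}\label{hodge}
Let $M$ satisfy \eqref{S} and \eqref{V} for some $n>2$. Suppose that
$Ric_-\in L^{\frac n2-\varepsilon}\cap L^\infty$ for some $\varepsilon>0$, and
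that every $L^2$ harmonic 1-form is zero. Then the heat kernel of
$\vec\Delta$ satisfies \eqref{G} for each $0<c<\frac14$ and all $t>0$, and
the Riesz transform is bounded on $L^p$ for $1<p<\infty$.
\end{thm}

\begin{rem}\rm
Theorem \ref{hodge} has exactly the hypotheses printed in \cite{D}. The
printed version of Theorem \ref{main} omits two hypotheses, and is false
without either of them, as we show in Section \ref{examples}. The first is
$n>4$ in (a); this omission is pointed out in \cite{CDS}, after Theorem 1.1.
The second is the condition for small times; the proof in \cite{D} uses a
lower Ricci bound at this point, through Proposition 3.3.2 there. We do not
discuss the separate result of \cite{D} on the range $1<p<n$.
\end{rem}

Both theorems come from a single statement, which needs no volume hypothesis.

\begin{defin}
A \textbf{zero mode} of $L$ is a non-zero section $u$ such that $Lu=0$ in the
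sense of distributions and $u\in L^p$ for all $\frac n{n-2}<p\le\infty$.
\end{defin}

\begin{thm}\label{core}
Let $M$ satisfy \eqref{S}, and let $L$ be a non-negative generalised
Schr\"odinger operator with $\cR_-\in L^{\frac n2-\varepsilon}\cap L^\infty$.
If $L$ has no zero mode, then for each $0<c<\frac14$ there is $C$ such that
\[
\|K_t(x,y)\|\le\frac{C}{t^{n/2}}\exp\Big(-c\,\frac{d^2(x,y)}{t}\Big),
\quad\forall x,y\in M,\ \forall t>0.
\]
\end{thm}

The new step is Proposition \ref{key}, and it replaces all the steps listed in
item 1 above. The spectral subspace of $L$ for $[0,\lambda]$ is invariant
under $L$. Hence a section $u$ which nearly maximises $\|u\|_\infty/\|u\|_2$
in this subspace satisfies $\|Lu\|_\infty\le2\lambda\|u\|_\infty$. If the
maximum is much larger than $\lambda^{n/4}$, then Duhamel's formula prevents
these sections from escaping to infinity as $\lambda\to0$, and their limit is
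a zero mode. As the proof is by contradiction, it gives no explicit constant.

Several ideas are borrowed. Sup-norm bounds on spectral subspaces of the Hodge
Laplacian of a compact manifold go back to P.~Li \cite{Li}, and were used for
its heat kernel by Wang and Zhou \cite{WZ}. Deriving an estimate from a
Liouville property by compactness is a standard scheme; see \cite{GS}. A gain
of integrability like Lemma \ref{boot} appears in \cite[\S4.3]{D}.
Section \ref{pointwise} is the wave equation method of \cite{CGT,Sik}, on
which \cite{D} and \cite{CDS} rely too. Section \ref{harmonic} uses Yau's
refined Kato inequality, with the same exponent as in \cite{Car}.

\section{Preliminaries}

From now on $M$ satisfies \eqref{S}, and $L$ is non-negative with
$\cR_-\in L^{\frac n2-\varepsilon}\cap L^\infty$. Let $w(x)$ be the operator
norm of $\cR_-(x)$. Since $w$ is bounded, we can fix $q$ with
\[
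1<q<\frac n2,\qquad w\in L^q\cap L^\infty .
\]
Put $H=\nabla^*\nabla+\cR_+$. The operators $H$ and $L=H-\cR_-$ are
essentially self-adjoint on $C_0^\infty(E)$, and their closures have the same
domain.

\subsection{Classical facts}

Besides interior elliptic regularity, which in particular makes $K_t$
continuous, the proof of Theorem \ref{core} uses three classical facts.

\medskip\noindent\textit{Ultracontractivity} \cite[Chapter II]{VSC}. The
semigroup $e^{-t\Delta}$ is positive and contractive on each $L^p$, and
\eqref{S} implies
\begin{equation}\label{ultra}
\|e^{-t\Delta}\|_{r,p}\le Ct^{-\frac n2(\frac1r-\frac1p)},
\quad 1\le r\le p\le\infty,\ t>0.
\end{equation}

\noindent\textit{Domination} (\cite{HSU}, \cite[Appendix]{CDS}). The semigroup
of a generalised Schr\"odinger operator with non-negative potential is
dominated by $e^{-t\Delta}$. Applied to $H$ and to $L+\|w\|_\infty$, this reads
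\begin{equation}\label{dom}
|e^{-tH}u|\le e^{-t\Delta}|u|,\qquad
|e^{-tL}u|\le e^{t\|w\|_\infty}e^{-t\Delta}|u| .
\end{equation}

\noindent\textit{Finite propagation speed} (\cite{Sik},
\cite[Appendix]{CDS}). If the supports of $\varphi,\psi\in L^2(E)$ are at
distance greater than $|s|$, then
$\langle\cos(s\sqrt L)\varphi,\psi\rangle=0$.

\subsection{Consequences of the Sobolev inequality}

For a function $f\ge0$, let $Gf=\int_0^\infty e^{-t\Delta}f\,dt$. Splitting
the integral at $t=1$ and applying \eqref{ultra} to each part, we get
\begin{align}
\|Gf\|_\infty&\le C\big(\|f\|_n+\|f\|_q\big),\label{G1}\\
\|Gf\|_p&\le C\big(\|f\|_p+\|f\|_r\big)
\quad\text{if } r\ge1 \text{ and } 0\le\tfrac1p<\tfrac1r-\tfrac2n .\label{G2}
\end{align}

\begin{lem}\label{boot}
If $f\ge0$ is bounded and $f\le G(wf)$, then $f\in L^p$ for all
$p>\frac n{n-2}$.
\end{lem}

\begin{pf}
Let $\theta$ be the supremum of $1/a$ over those $a\in[1,\infty]$ for which
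$f\in L^a$. For such an $a$, H\"older's inequality gives
$wf\in L^r\cap L^\infty$ with $\frac1r=\min(1,\frac1a+\frac1q)$. By
\eqref{G2}, $f\in L^p$ whenever $\frac1p<\frac1r-\frac2n$. Thus
$\theta\ge\min(1,\theta+\frac1q)-\frac2n$. Since $\frac1q>\frac2n$, this forces
$\theta\ge1-\frac2n$.
\end{pf}

\section{Gaussian upper bound for the heat kernel}

\subsection{Estimate of the spectral projections}

Let $\Pi_\lambda=\mathbf 1_{[0,\lambda]}(L)$ and
$N(\lambda)=\|\Pi_\lambda\|_{2,\infty}$.

\begin{prop}\label{key}
If $L$ has no zero mode, then $N(\lambda)\le C\lambda^{n/4}$ for all
$\lambda>0$.
\end{prop}

\begin{pf}
By the spectral theorem, \eqref{ultra} and \eqref{dom},
\[
N(\lambda)\le e\,\|e^{-L/\lambda}\|_{2,\infty}
\le Ce^{\|w\|_\infty/\lambda}\lambda^{n/4}<\infty .
\]
So if the proposition fails, there are $\lambda_k\to0$ such that
$a_k:=\lambda_k^{-n/4}N(\lambda_k)\to\infty$. Choose $u_k$ in the range of
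$\Pi_{\lambda_k}$ with
\[
\|u_k\|_\infty=1,\qquad \|u_k\|_2\le\frac2{N(\lambda_k)} .
\]
The section $Lu_k$ is also in the range of $\Pi_{\lambda_k}$, so
\begin{equation}\label{bern}
\|Lu_k\|_\infty\le N(\lambda_k)\|Lu_k\|_2
\le N(\lambda_k)\lambda_k\|u_k\|_2\le2\lambda_k .
\end{equation}
For every $s>0$, Duhamel's formula gives
\[
u_k=e^{-sH}u_k+\int_0^se^{-tH}(Lu_k+\cR_-u_k)\,dt ,
\]
and hence, by \eqref{ultra} and \eqref{dom},
\[
|u_k|\le Cs^{-n/4}\|u_k\|_2+s\|Lu_k\|_\infty+G(w|u_k|).
\]
Taking $s=a_k^{-2/n}/\lambda_k$, we obtain
\begin{equation}\label{almost}
|u_k|\le Ca_k^{-1/2}+2a_k^{-2/n}+G(w|u_k|).
\end{equation}

By \eqref{bern} and interior elliptic estimates, $(u_k)$ is bounded in
$W^{2,p}_{loc}$ for every $p<\infty$. A subsequence therefore converges locally
uniformly to a section $u$ with $|u|\le1$ and $Lu=0$. By dominated convergence,
$w|u_k|\to w|u|$ in $L^q$ and in $L^n$. By \eqref{G1}, $G(w|u_k|)$ converges to
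$G(w|u|)$ \emph{uniformly on $M$}. Passing to the limit in \eqref{almost},
first in the supremum norm and then pointwise, we find
\[
1\le\|G(w|u|)\|_\infty,\qquad |u|\le G(w|u|).
\]
The first inequality shows that $u\neq0$. The second shows, by Lemma
\ref{boot}, that $u\in L^p$ for all $p>\frac n{n-2}$. So $u$ is a zero mode, a
contradiction.
\end{pf}

\subsection{Pointwise estimates of the heat kernel}\label{pointwise}

\begin{pf}[Proof of Theorem \ref{core}]
Fix $t>0$ and an integer $\ell>\frac n2$. Let $I_0=[0,1/t]$, and
$I_j=(2^{j-1}/t,2^j/t]$ for $j\ge1$. For a bounded Borel function $F$, the
operator $(F\mathbf 1_{I_j})(L)$ is unchanged if we compose it on both sides
with $\Pi_{2^j/t}$. By duality, $\|\Pi_\lambda\|_{1,2}=N(\lambda)$. Proposition
\ref{key} thus gives
\begin{equation}\label{mult}
\|F(L)\|_{1,\infty}\le\sum_{j\ge0}N(2^j/t)^2\sup_{I_j}|F|
\le Ct^{-n/2}\sup_{\lambda\ge0}\,(1+t\lambda)^\ell|F(\lambda)| .
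\end{equation}

Let $\rho=d(x,y)/\sqrt t$. If $\rho\le2$, we conclude by taking
$F(\lambda)=e^{-t\lambda}$. Suppose $\rho>2$. Fix a smooth function
$\chi_0:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
Put $\chi(s)=\chi_0(|s|-\rho+2)$ and $\gamma(s)=(4\pi)^{-1/2}e^{-s^2/4}$, and
compare
\[
e^{-t\lambda}=\int_\R\gamma(s)\cos(s\sqrt{t\lambda})\,ds
\qquad\text{with}\qquad
F(\lambda)=\int_\R\chi(s)\gamma(s)\cos(s\sqrt{t\lambda})\,ds .
\]
The difference involves only $|s|\le\rho-1$. By finite propagation speed,
$e^{-tL}$ and $F(L)$ have the same kernel near $(x,y)$, so that
$\|K_t(x,y)\|\le\|F(L)\|_{1,\infty}$. Integration by parts gives
\[
(1+t\lambda)^\ell|F(\lambda)|
\le\int_\R\big|(1-\partial_s^2)^\ell(\chi\gamma)\big|\,ds
\le C\int_{\rho-2}^\infty(1+s)^{2\ell}e^{-s^2/4}\,ds\le C_c\,e^{-c\rho^2}
\]
for each $c<\frac14$. The theorem now follows from \eqref{mult}.
\end{pf}

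\subsection{Absence of zero modes}

We now assume \eqref{V} as well. Fix $o\in M$, and let $\chi_R$ be a Lipschitz
function, equal to $1$ on $B(o,R)$ and to $0$ outside $B(o,2R)$, with
$|d\chi_R|\le1/R$. Let $Q(v)=\int_M|\nabla v|^2+\langle\cR v,v\rangle$ be the
quadratic form of $L$. If $u$ is a zero mode, then testing $Lu=0$ against
$\chi_R^2u$ and using H\"older's inequality gives
\begin{equation}\label{cut}
Q(\chi_Ru)=\int_M|d\chi_R|^2|u|^2
\le\frac{V(o,2R)^{2/n}}{R^2}\,
\big\|u\,\mathbf 1_{M\setminus B(o,R)}\big\|_{\frac{2n}{n-2}}^2
\xrightarrow[R\to\infty]{}0 .
\end{equation}

\begin{pf}[Proof of Theorem \ref{main}]
In case (a) we have $\frac n{n-2}<2$, so a zero mode would belong to
$\mathrm{Ker}_{L^2}(L)$. In case (b) we have $Q(v)\ge\eta\|\nabla v\|_2^2$, so
a zero mode $u$ would be parallel by \eqref{cut}. Then $|u|$ would be a
non-zero constant in $L^{\frac{2n}{n-2}}$, although $M$ has infinite volume.
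In both cases, therefore, $L$ has no zero mode.

For $t\ge1$ we have $V(x,\sqrt t)\le Ct^{n/2}$, and Theorem \ref{core} gives
\eqref{G}. For $t\le1$, \eqref{dom} gives
$\|K_t(x,y)\|\le e^{\|w\|_\infty}p_t(x,y)$, so \eqref{G} passes from $p_t$ to
$K_t$. Finally, if the Ricci curvature is bounded below, then $p_t$ satisfies
\eqref{G} for $t\le1$ and each $c<\frac14$, by the Li--Yau estimate \cite{LY}
and the Bishop--Gromov inequality.
\end{pf}

\section{Application to the Hodge Laplacian}

In this section $L=\vec\Delta$, and $M$ satisfies \eqref{S} and \eqref{V}.

\subsection{Zero modes are $L^2$ harmonic forms}\label{harmonic}

The next lemma is immediate for $n>4$. Its proof is needed only for
$2<n\le4$.

\begin{lem}\label{L2}
Every zero mode of $\vec\Delta$ is in $L^2$.
\end{lem}

\begin{pf}
Let $u$ be a zero mode; it is smooth. Here $Q(v)=\|dv\|_2^2+\|d^*v\|_2^2$, so
\eqref{cut} shows that $du=0$ and $d^*u=0$. In other words, $\nabla u$ is
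symmetric and trace-free. Let $m=\dim M$. We have $m\le n$, by \eqref{ultra}
and the asymptotics $p_t(x,x)\sim(4\pi t)^{-m/2}$ as $t\to0$. The eigenvalues
$\mu_i$ of $\nabla u$ satisfy $\mu_i^2\le(m-1)\sum_{j\ne i}\mu_j^2$, so the
square of its operator norm is at most
$\frac{m-1}m|\nabla u|^2\le\frac{n-1}n|\nabla u|^2$.

For $\delta>0$ put $v=(|u|^2+\delta^2)^{1/2}$. Since
$v\,dv=\langle\nabla u,u\rangle$, we get $|dv|^2\le\frac{n-1}n|\nabla u|^2$.
Bochner's formula then gives
\[
v\Delta v=\tfrac12\Delta|u|^2+|dv|^2\le w|u|^2-|\nabla u|^2+|dv|^2
\le w|u|^2-\tfrac1{n-1}|dv|^2 .
\]
Let $\beta=\frac{n-2}{n-1}$ and $f=|u|^\beta$. As $1-\beta=\frac1{n-1}$ and
$v\ge|u|$,
\[
\Delta v^\beta=\beta v^{\beta-2}\big(v\Delta v+(1-\beta)|dv|^2\big)\le wf .
\]
The function $G(wf)$ is a bounded weak solution of $\Delta h=wf$, and so is of
class $C^1$. Hence $\psi=(v^\beta-\delta^\beta-G(wf))_+$ is locally Lipschitz
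and weakly subharmonic. Moreover $0\le\psi\le f$, so $\psi\in L^p$ for some
$2<p<\infty$. As in Yau's Liouville theorem \cite{Yau}, testing against
$\chi_R^2\psi^{p-1}$ gives
$\int_M\chi_R^2\psi^{p-2}|d\psi|^2\le CR^{-2}\|\psi\|_p^p$. Thus $\psi$ is
constant, and it vanishes because $M$ has infinite volume.

Letting $\delta\to0$, we obtain $f\le G(wf)$. Since
$\frac2\beta=\frac{2n-2}{n-2}>\frac n{n-2}$, Lemma \ref{boot} gives
$f\in L^{2/\beta}$, that is, $u\in L^2$.
\end{pf}

\subsection{Gaussian estimate and boundedness of the Riesz transform}

\begin{pf}[Proof of Theorem \ref{hodge}]
By Lemma \ref{L2}, $\vec\Delta$ has no zero mode, and by hypothesis the Ricci
curvature is bounded below. The second paragraph of the proof of Theorem
\ref{main} therefore gives \eqref{G} for $\vec\Delta$ and all $t>0$. Theorem
\ref{main}(b) with $\cR=0$ gives the same for $\Delta$. Volume doubling follows
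from the Bishop--Gromov inequality for $R\le1$, and from \eqref{V} for
$R\ge1$. So Theorem \ref{CD} applies.
\end{pf}

\section{Necessity of the two hypotheses}\label{examples}

The following examples justify the form of Theorem \ref{main}. They play no
part in the proofs.

\subsection{The restriction $n>4$}

On $\R^n$ with $n=3$ or $4$, consider the classical example
\[
L=\Delta-n(n-2)(1+|x|^2)^{-2},\qquad h=(1+|x|^2)^{-\frac{n-2}2},\qquad Lh=0 .
\]
The potential is bounded and lies in $L^r$ for all $r>\frac n4$. The identity
$Q(u)=\int h^2|d(u/h)|^2$, which extends by density from $C_0^\infty$ to
$W^{1,2}$, shows that $L\ge0$ and that $\mathrm{Ker}_{L^2}(L)\subset\R h$. Since
$h\notin L^2$, this kernel is trivial. However, $h\in W^{2,4}(\R^n)$, which is
the domain of $L$ on $L^4$, so $e^{-tL}h=h$. The estimate \eqref{G} would give
$1=h(0)\le Ct^{-n/8}\|h\|_4$ for all large $t$, which is false.

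\subsection{The condition for small times}

We construct a complete manifold which satisfies \eqref{S} and \eqref{V} with
$n=5$, and on which \eqref{G} fails for $L=\Delta$. Let $g_0$ be a
left-invariant metric on the product of the three-dimensional Heisenberg group
with $\R$. It has dimension $4$, and satisfies $(\mathcal V_5)$,
$(\mathcal S_4)$ and $(\mathcal S_5)$ \cite[Chapter IV]{VSC}. For large
integers $k$, take points $x_k$ at mutual distances at least $1$, put
$r_k=2^{-k}$, and consider the shells
\[
A_k=\{r_k\le d_{g_0}(x_k,\cdot)\le(1+3/k)r_k\}.
\]
Let $g=\phi^2g_0$, where $\phi$ is smooth, $\phi=1$ outside the shells,
$1\le\phi\le k$ on $A_k$, and $\phi=k$ on the middle third of $A_k$. Below,
$L^p$ norms refer to $g_0$; note that $\phi^4-1\in L^1\cap L^6$.

Since $g\ge g_0$, the metric $g$ is complete, and its Dirichlet energy is at
least that of $g_0$. Also
\[
\int|f|^{10/3}\,d\mathrm{vol}_g
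\le\|f\|_{10/3}^{10/3}+\|\phi^4-1\|_6\,\|f\|_4^{10/3},
\]
so $g$ satisfies $(\mathcal S_5)$. This implies the lower bound in
$(\mathcal V_5)$ \cite[Theorem 3.1.5]{SC}. The upper bound follows from
$V_g(x,R)\le V_{g_0}(x,R)+\|\phi^4-1\|_1$.

The shell $A_k$ lies in $B_g(x_k,5r_k)$, so $V_g(x_k,5r_k)\ge C^{-1}k^3r_k^4$.
On the other hand, $g=g_0$ on $B_{g_0}(x_k,r_k)$, and after rescaling these
balls converge smoothly to the Euclidean unit ball. Comparison with their
Dirichlet heat kernels gives $p_t(x_k,x_k)\ge C^{-1}r_k^{-4}$ at $t=25r_k^2$.
For these times, $V_g(x_k,\sqrt t)\,p_t(x_k,x_k)\ge C^{-2}k^3$ is unbounded.

\end{document}
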